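# A short proof of Wehrung's theorem on the sharp transferability of $D_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung proved that the gluing $D_4$ of two squares is sharply transferable with respect to a lattice variety $\mathcal V$ if and only if $\mathcal V$ is contained in the variety generated by the lattices of length two. We give a short, direct proof. Sufficiency follows from one identity, and necessity from one explicit lattice of sequences, which treats the modular and nonmodular cases together. The same device shows that every nondistributive variety contains a lattice that is not pure in its ideal lattice.

## 1. Introduction

Write $\operatorname{Id}L$ for the lattice of nonempty ideals of a lattice $L$. A lattice $P$ is *sharply transferable with respect to* a variety $\mathcal V$ if, for every $L\in\mathcal V$ and every embedding $\varphi\colon P\to\operatorname{Id}L$, there is a homomorphism $f\colon P\to L$ such that

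$$f(p)\in\varphi(q)\iff p\le q\qquad(p,q\in P).\tag{T}$$

Such an $f$ is automatically an embedding.

Let $D_4=\{0,a_0,a_1,c,b_0,b_1,1\}$ be the lattice made of two squares, one on top of the other:

$$a_0\wedge a_1=0,\qquad a_0\vee a_1=c=b_0\wedge b_1,\qquad b_0\vee b_1=1.$$

Its only incomparable pairs are $\{a_0,a_1\}$ and $\{b_0,b_1\}$. Hence, whenever $x_0\vee x_1=y_0\wedge y_1$ in a lattice $L$, there is a unique homomorphism $D_4\to L$ with $a_i\mapsto x_i$ and $b_i\mapsto y_i$. We denote it by $\langle x_0,x_1;y_0,y_1\rangle$. The index $i$ always ranges over $\{0,1\}$.

Let $\mathcal M_\omega$ be the variety generated by all lattices of length two.

**Theorem 1** (Wehrung [6, Theorem 5.4]). *The lattice $D_4$ is sharply transferable with respect to a lattice variety $\mathcal V$ if and only if $\mathcal V\subseteq\mathcal M_\omega$.*

### Previous work

Gaskill [2] and Nelson [5] showed that every finite distributive lattice is sharply transferable with respect to the variety of distributive lattices. The only proof of Theorem 1 that I know is Wehrung's. It has three parts.

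1. Sufficiency rests on a quasi-identity, verified using subdirect decomposition and Jónsson's Lemma.
2. Varieties containing the modular lattice $M_{3,3}$ are excluded by a lattice of antitone sequences.
3. Varieties containing the pentagon $N_5$ are excluded by a different and longer argument. A lattice is defined by infinitely many generators and relations, and written as a direct limit of finitely presented lattices. An induction with lower adjoints shows that an equation is unsolvable in each of these. This refutes a property called ideal-projectivity. A further theorem, proved with pullbacks and the ultrapower representation of Baker and Hales [1], then refutes sharp transferability.

### What is new

We replace parts 2 and 3 by a single construction that refutes (T) directly. It needs no presentations, direct limits, adjoints, pullbacks or ultrapowers, and no ideal-projectivity. In part 1 we use an identity, which need only be checked in lattices of length two. Sections 2 and 3 contain the whole proof and use no result of [6].

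Apart from textbook facts, the proof quotes one classical theorem, which [6] uses for the same purpose. The lattice $M_{3,3}$ is described in Section 3.

**Jónsson's theorem** [4]. *A variety of modular lattices that does not contain $M_{3,3}$ is contained in $\mathcal M_\omega$.*

Section 4 is not needed for Theorem 1. It strengthens the non-purity theorem of [6] from varieties containing $M_{3,3}$ to all nondistributive varieties, which is best possible. It also gives short proofs of the other two results about varieties announced in the abstract of [6].

Several ideas are taken from [6]:

- the choice of elements in Section 2;
- forcing sequences in $M_{3,3}$ through its middle edge;
- using (T) to obtain a section of a projection;
- the inequalities (3) below.

The new ingredients are the identity (1), the local rule (2), and the alternating sequences that make this rule work for $N_5$.

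## 2. Sufficiency

Writing $w=(v_0\vee z)\wedge(v_1\vee z)$, consider the following identity in the variables $z,u_0,u_1,v_0,v_1$:

$$w\wedge(u_0\vee u_1)\ \le\ z\vee(v_0\wedge v_1)\vee(u_0\wedge w)\vee(u_1\wedge w).\tag{1}$$

It holds in every lattice of length two. Indeed, if $z=0$ then $w=v_0\wedge v_1$, and if $z>0$ then $w=z$ or $w=1$. In each case (1) is immediate. So (1) holds throughout $\mathcal M_\omega$.

Let $L$ satisfy (1), and let $\varphi\colon D_4\to\operatorname{Id}L$ be an embedding. Put $A_i=\varphi(a_i)$ and $B_i=\varphi(b_i)$, so that $A_0\vee A_1=B_0\cap B_1$.

Choose $v_i\in B_i\setminus B_{1-i}$. Since $v_0\wedge v_1\in A_0\vee A_1$, there are $r_i\in A_i$ with $v_0\wedge v_1\le r_0\vee r_1$. Enlarging $r_i$, we may assume that $r_i\notin A_{1-i}$. Put

$$z=r_0\vee r_1,\qquad y_i=v_i\vee z\in B_i\setminus B_{1-i},\qquad w=y_0\wedge y_1.$$

Again $w\in A_0\vee A_1$, so $w\le u_0\vee u_1$ for some $u_i\in A_i$ with $u_i\ge r_i$. Put $x_i=u_i\wedge w$. Then $x_i\ge r_i$, so $x_i\in A_i\setminus A_{1-i}$. By (1),

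$$w\le z\vee x_0\vee x_1=x_0\vee x_1\le w.$$

Thus the homomorphism $f=\langle x_0,x_1;y_0,y_1\rangle$ exists.

We have $f(p)\in\varphi(p)$ for the four generators $p$, and hence for all $p$. If $p\not\le q$ in $D_4$, there are incomparable $p',q'$ with $p'\le p$ and $q\le q'$. By construction $f(p')\notin\varphi(q')$, so $f(p)\notin\varphi(q)$. This proves (T). ∎

## 3. Necessity

Suppose that $\mathcal V\not\subseteq\mathcal M_\omega$. By Dedekind's criterion for modularity and Jónsson's theorem, $\mathcal V$ contains one of the following two lattices, which we call $K$.

- **The pentagon $N_5$.** It consists of a chain $0<z<w<1$ and a common complement $r$ of $z$ and $w$. Put $(u_0,u_1)=(z,r)$ and $(v_0,v_1)=(w,r)$.
- **The lattice $M_{3,3}$.** It consists of the two diamonds $0<v_0,v_1,z<w$ and $z<u_0,u_1,w<1$, glued along the edge $z<w$.

Let $L$ be the set of sequences $x=(x_0,x_1,\dots)$ in $K$ such that

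$$x_n\le w\quad\text{or}\quad x_{n+1}\ge z,\qquad\text{for every }n.\tag{2}$$

For each $n$, this condition defines the union of an ideal and a filter of $K^\omega$. Such a union is always a sublattice, so $L$ is a sublattice of $K^\omega$. It contains the constant sequences $0$ and $1$, as well as

$$e^k=(\underbrace{1,\dots,1}_{k},z,0,0,\dots)\qquad(k\ge1).$$

We use only the following three facts about $K$.

**(K1)** $u_0\vee u_1=1$ and $v_0\wedge v_1=0$.

**(K2)** $u_i\wedge w\le z<w\le v_i\vee z$.

**(K3)** $L$ contains the alternating sequences

$$U=(u_0,u_1,u_0,\dots),\quad U'=(u_1,u_0,u_1,\dots),$$
$$V=(v_0,v_1,v_0,\dots),\quad V'=(v_1,v_0,v_1,\dots).$$

The first two are clear. In $M_{3,3}$, (K3) holds because $u_i\ge z$ and $v_i\le w$. In $N_5$, it holds because one of any two consecutive entries is $z$ or $w$.

By (K1) and (K3), there are homomorphisms $s,t\colon D_4\to L$ given by

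$$s=\langle U,U';1,1\rangle,\qquad t=\langle 0,0;V,V'\rangle.$$

We have $t\le s$, since $t(p)=0$ for $p\le c$ and $s(p)=1$ for $p\ge c$.

The idea is that sharp transferability would give a homomorphism that starts like $s$ and ends like $t$. Its value at $c$ would go from $1$ to $0$ while avoiding the interval $[z,w]$, and (2) forbids this.

### The counterexample

Let $Q$ consist of the pairs $(p,x)\in D_4\times L$ such that

$$t(p)\le x\le s(p),\qquad x_0=s(p)_0,\qquad x_n=t(p)_n\ \text{ for all large }n.$$

Since $s$ and $t$ are homomorphisms, $Q$ is a sublattice of $D_4\times L$. The distributive lattice $D_4$ belongs to every nontrivial variety, so $Q\in\mathcal V$. For every $p\in D_4$ and $k\ge1$, the lattice $Q$ contains

$$g_k(p)=\bigl(p,\ t(p)\vee(s(p)\wedge e^k)\bigr),$$

whose second component agrees with $s(p)$ for $n<k$ and with $t(p)$ for $n>k$.

Define $\varphi\colon D_4\to\operatorname{Id}Q$ by

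$$\varphi(p)=\{(p',x)\in Q: p'\le p\}.$$

This map preserves meets. It is injective, because $g_1(p)\in\varphi(q)$ exactly when $p\le q$.

To see that it preserves joins, let $(p',x)\in\varphi(p\vee q)$. Choose $k\ge1$ such that $x_n=t(p')_n$ for all $n\ge k$. Then $x_n\le s(p)_n\vee s(q)_n$ for $n<k$, and $x_n\le t(p)_n\vee t(q)_n$ for $n\ge k$. Hence

$$(p',x)\le g_k(p)\vee g_k(q)\in\varphi(p)\vee\varphi(q).$$

So $\varphi$ is a lattice embedding.

### The contradiction

Suppose that a homomorphism $D_4\to Q$ satisfies (T). By the definition of $\varphi$, it has the form $p\mapsto(p,f(p))$, where $f\colon D_4\to L$ is a homomorphism and $t\le f\le s$. Put

$$x=f(c)=f(a_0)\vee f(a_1)=f(b_0)\wedge f(b_1).$$

Since $f(a_i)\le s(a_i)\wedge x$ and $f(b_i)\ge t(b_i)\vee x$, every entry of $x$ satisfies

$$(v_0\vee x_n)\wedge(v_1\vee x_n)\ \le\ x_n\ \le\ (u_0\wedge x_n)\vee(u_1\wedge x_n).\tag{3}$$

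If $z\le x_n\le w$, then by (K2) the left side is at least $w$ and the right side is at most $z$. This is impossible. Together with (2), it follows that

$$x_n\ge z\ \Longrightarrow\ x_n\not\le w\ \Longrightarrow\ x_{n+1}\ge z.$$

As $x_0=s(c)_0=1$, we get $x_n\not\le w$ for all $n$. But $x_n=t(c)_n=0$ for all large $n$. This contradiction completes the proof of Theorem 1. ∎

**Remark.** Jónsson's theorem serves only to identify the variety. Without it, the argument still shows that $D_4$ is sharply transferable with respect to $\mathcal V$ if and only if $\mathcal V$ satisfies (1).

To see this, suppose that (1) fails in a member of $\mathcal V$. If that member is nonmodular, use $N_5$. Otherwise, let $z'$ be the right side of the failing instance, and let $w'$ be the join of its two sides, so that $z'<w'\le w$. Put $u_i'=u_i\vee z'$ and $v_i'=v_i\wedge w'$. Modularity gives $u_i'\wedge w'=z'$ and $v_i'\vee z'=w'$. The primed elements therefore satisfy (K1)–(K3) in the interval $K=[v_0'\wedge v_1',\,u_0'\vee u_1']$.

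## 4. Complements

### 4.1. Purity

A lattice $M$ is *pure in* $\operatorname{Id}M$ if every finite system of lattice equations with parameters in $M$ that is solvable in $\operatorname{Id}M$ is solvable in $M$. Here each $m\in M$ is identified with the principal ideal ${\downarrow}m$.

Nelson [5] proved that every distributive lattice is pure in its ideal lattice, and asked about modular lattices. Wehrung [6, Theorem 5.5] found a counterexample in the variety generated by $M_{3,3}$. Rule (2) yields one in every variety not covered by Nelson's theorem.

**Theorem 2.** *Every nondistributive lattice variety contains a bounded lattice $M$ that is not pure in $\operatorname{Id}M$. A system in one unknown witnesses this.*

*Proof.* The variety contains a lattice $K$ that is either $N_5$, labelled as in Section 3, or the diamond $M_3$, with atoms $z,v_0,v_1$. In both cases,

$$z\vee(v_0\wedge v_1)\ne(z\vee v_0)\wedge(z\vee v_1).\tag{4}$$

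Let $M$ consist of the pairs $(x,y)\in K^\omega\times K^\omega$ such that $x_n=y_n$ for all large $n$ and, for every $n$,

$$(x_n\le z\ \text{ or }\ x_{n+1}\ge z)\qquad\text{and}\qquad(y_n\ge z\ \text{ or }\ y_{n+1}\le z).$$

As in Section 3, $M$ is a sublattice containing $0$ and $1$. It also contains the following parameters:

- $\alpha_i$, with both components equal to $(v_i,z,v_i,z,\dots)$;
- $\beta_i$, with both components equal to $(z,v_i,z,v_i,\dots)$;
- $d=\bigl((z,0,0,\dots),\,0\bigr)$ and $d'=\bigl(1,\,(z,1,1,\dots)\bigr)$.

Consider the following system, in which inequalities are read as equations in the usual way:

$$d\le X\le d',$$
$$X\vee(\alpha_0\wedge\alpha_1)=(X\vee\alpha_0)\wedge(X\vee\alpha_1),$$
$$X\vee(\beta_0\wedge\beta_1)=(X\vee\beta_0)\wedge(X\vee\beta_1).$$

Suppose that $X=(x,y)\in M$ is a solution. By (4), no entry of $x$ or $y$ equals $z$. Starting from $x_0\ge z\ge y_0$, induction gives $x_n>z>y_n$ for all $n$. This contradicts the eventual equality of $x$ and $y$.

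On the other hand, the ideal $F=\{(x,y)\in M:y=0\}$ is a solution in $\operatorname{Id}M$. Clearly ${\downarrow}d\subseteq F\subseteq{\downarrow}d'$. Moreover, for $(x,y)\in M$,

$$F\vee{\downarrow}(x,y)=\{(x',y')\in M:y'\le y\}.$$

For the nontrivial inclusion, $y'\le y$ implies $x'_n\le x_n$ for all large $n$. So $(x',y')\le(e^k,0)\vee(x,y)$ for large $k$, where $(e^k,0)\in F$. The displayed formula shows that $m\mapsto F\vee{\downarrow}m$ preserves meets, which gives the two equations. ∎

### 4.2. Transferability without sharpness

**Proposition 3** ([6, Proposition 5.7]). *If $L$ is modular and $D_4$ embeds into $\operatorname{Id}L$, then $D_4$ embeds into $L$.*

*Proof.* Choose $v_i,r_i,z,y_i,w$ as in Section 2; that choice did not use (1). The element $w$ is the meet of the incomparable elements $y_0,y_1$. It suffices to show that it is also a join of two incomparable elements.

Suppose it is not. Then $z<w$, because $z=r_0\vee r_1$ is such a join. Modularity gives $w=(w\wedge v_i)\vee z$, so $w\le v_i$ for both $i$. Hence $w\le v_0\wedge v_1\le z$, a contradiction. ∎

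Together with Theorem 1, this recovers Wehrung's answer to Grätzer's question [3, Problems I.26 and I.27]: transferability and sharp transferability differ with respect to the variety of modular lattices.

### 4.3. Sharp transferability and projectivity

A homomorphism $h\colon Q\to K$ is *weakly distributive* if $h(x)\le p\vee q$ implies $x\le y\vee y'$ for some $y,y'$ with $h(y)\le p$ and $h(y')\le q$. If $h$ is also surjective, then $h^*(p)=\{x:h(x)\le p\}$ defines a lattice embedding $h^*\colon K\to\operatorname{Id}Q$.

A *choice function* for $\varphi\colon P\to\operatorname{Id}L$ is a map $f\colon P\to L$ with $f(p)\in\varphi(p)$ for all $p$.

**Proposition 4** (the variety case of [6, Corollary 3.10]). *For a finite lattice $P$ in a variety $\mathcal V$, the following are equivalent.*

**(a)** *$P$ is ideal-projective with respect to $\mathcal V$: for every $L\in\mathcal V$ and every homomorphism $\varphi\colon P\to\operatorname{Id}L$, each choice function $f_0$ lies below a choice function that is a homomorphism.*

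**(b)** *For every surjective weakly distributive homomorphism $h\colon Q\to K$ in $\mathcal V$, each homomorphism $g\colon P\to K$ lifts through $h$.*

**(c)** *$P$ is sharply transferable with respect to $\mathcal V$.*

The proof condenses the arguments of [1] and [6], and needs no ultrapower.

*Proof.* Assume (a). For (b), apply it to $h^*g$ and any map $f_0$ with $hf_0=g$. The resulting homomorphism $f$ satisfies $g=hf_0\le hf\le g$. For (c), take a finite join of witnesses to obtain $f_0(p)\in\varphi(p)$ lying outside every $\varphi(q)$ with $p\not\le q$. Every choice function above $f_0$ satisfies (T).

Conversely, each of (b) and (c) implies that every surjective weakly distributive homomorphism $h\colon Q\to P$ in $\mathcal V$ has a homomorphic section. For (b), lift the identity map; for (c), apply (T) to $h^*$. We deduce (a) from this.

Given $\varphi$, let $\Lambda$ be the set of its choice functions, directed by the pointwise order. Let $Q$ consist of the pairs $(p,x)\in P\times L^\Lambda$ such that every $x_\lambda$ lies in $\varphi(p)$, and each element of $\varphi(p)$ lies below $x_\lambda$ for all large $\lambda$. Since $\varphi$ is a homomorphism, $Q$ is a sublattice, so $Q\in\mathcal V$.

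The projection $Q\to P$ is onto, as $x_\lambda=\lambda(p)$ shows. It is also weakly distributive. Indeed, let $(r,x)\in Q$ with $r\le p\vee q$. Choose $y_\lambda\in\varphi(p)$ above $\lambda(p)$ and $y'_\lambda\in\varphi(q)$ above $\lambda(q)$, with $x_\lambda\le y_\lambda\vee y'_\lambda$. Then $(r,x)\le(p,y)\vee(q,y')$ in $Q$.

So there is a homomorphic section $p\mapsto\bigl(p,(f_\lambda(p))_{\lambda}\bigr)$. Each $f_\lambda$ is a homomorphism and a choice function. Since $P$ is finite, any given choice function lies below $f_\lambda$ for all large $\lambda$. ∎
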